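\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\dt{\,\mathrm{d}t}
\newcommand\dr{\,\mathrm{d}r}
\newcommand\norm[1]{\lVert#1\rVert}
\newcommand\eps{\varepsilon}
\newcommand\Rg{\operatorname{Rg}}
\newcommand\step[1]{\medskip\noindent\underline{#1}\ }

\title[The extension problem for monotone operators]{A short proof of well-posedness\\ of the extension problem\\ for monotone operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a maximal monotone operator on a Hilbert space with $0\in\Rg(A)$, and let $0<s<1$. We give a short proof of the theorem of Hauer, He and Liu that the Bessel-type equation
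\[
u''+\frac{1-2s}{t}u'\in Au
\]
has a unique bounded solution for every boundary value in $\overline{D(A)}$. The solution is the limit of a single sequence, obtained from Banach's fixed point theorem, and the estimates come from one chain of integrations by parts. Four of the estimates in the original statement need a correction. We prove them in corrected form, and we show by examples that the correction is necessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Caffarelli and Silvestre~\cite{CS} showed that the fractional Laplacian can be recovered from a local equation in one more variable. For $A=-\Delta$ and $0<s<1$, one solves the Dirichlet problem for the Bessel-type equation
\begin{equation}\label{eq:D}
\begin{cases}
u''(t)+\dfrac{1-2s}{t}\,u'(t)\in Au(t)&\text{for almost every $t>0$,}\\
u(0)=\varphi.
\end{cases}
\end{equation}
Then $A^s$ is a constant multiple of the Dirichlet-to-Neumann (DtN) operator
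\begin{equation}\label{eq:DtN}
\Lambda_s\varphi:=-\lim_{t\to0+}t^{1-2s}u'(t).
\end{equation}
This description is now available for large classes of \emph{linear} operators; see Gal\'e, Miana and Stinga~\cite{GMS}, Arendt, ter Elst and Warma~\cite{AEW}, and Meichsner and Seifert~\cite{MS}.

For a \emph{nonlinear}, possibly multivalued, maximal monotone operator $A$ on a real Hilbert space $H$, problem~\eqref{eq:D} with $s=1/2$ was solved by Barbu~\cite{Ba} and Brezis~\cite{Br72}. V\'eron~\cite{Ve} and Moro\c{s}anu~\cite{Mo} admitted variable coefficients, but their assumptions exclude the singular coefficient $(1-2s)/t$. The full range $0<s<1$ is due to Hauer, He and Liu~\cite{HHL}, who used it to define fractional powers of $A$. Our aim is to give a simpler proof of their main theorem, \cite[Theorem~1.2]{HHL}. We use their notion of solution.

\begin{definition}
A function $u\in C([0,\infty);H)\cap W^{2,2}_{loc}((0,\infty);H)$ is a \emph{solution} of~\eqref{eq:D} if $u(0)=\varphi$ and, for almost every $t>0$, one has $u(t)\in D(A)$ and $\{t^{1-2s}u'(t)\}'\in t^{1-2s}Au(t)$.
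\end{definition}

We write $L^2_\star(H)$ for $L^2((0,\infty),\mathrm{d}t/t;H)$, and $W^{1,2}_s(H)$ for the space of locally absolutely continuous $v:(0,\infty)\to H$ with $t^sv,\ t^sv'\in L^2_\star(H)$. The element of least norm in $A\varphi$ is denoted by $A^0\varphi$.

\begin{theorem}\label{thm:main}
Let $A$ be a maximal monotone operator on $H$ with $0\in\Rg(A)$, and let $0<s<1$. For every $\varphi\in\overline{D(A)}$, problem~\eqref{eq:D} has a unique bounded solution $u$. For every $y\in A^{-1}(\{0\})$, with $a:=\norm{\varphi-y}$, it satisfies
\begin{align}
\norm{u(t)-y}&\le\norm{u(\hat t)-y}\qquad\text{for all $t\ge\hat t\ge0$,}\label{eq:T1}\\
\norm{tu'}_{L^2_\star(H)}&\le\sqrt s\,a,\label{eq:T2}\\
\norm{u'(t)}&\le 2s\,a/t\qquad\text{for all $t>0$,}\label{eq:T3}\\
\norm{t^{1+2s}\{t^{1-2s}u'\}'}_{L^2_\star(H)}&\le 2s\sqrt{1+s}\;a.\label{eq:T4}
\end{align}
If $\varphi\in D(A)$, then $t^{1-2s}u'\in W^{1,2}_s(H)$ and the limit~\eqref{eq:DtN} exists in $H$. Moreover, with
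\[
b:=\norm{A^0\varphi},\qquad M:=C_s\,a^{1-s}b^s,\qquad C_s:=\frac{(2s\sqrt{1+s})^{1-s}}{2^s(1-s)},
\]
one has
\begin{align}
\norm{\Lambda_s\varphi}&\le M,\label{eq:T5}\\
\norm{t^s\{t^{1-2s}u'\}}^2_{L^2_\star(H)}&\le aM,\label{eq:T6}\\
\norm{t^s\{t^{1-2s}u'\}'}^2_{L^2_\star(H)}&\le bM.\label{eq:T7}
\end{align}
Finally, any two bounded solutions $u$, $\hat u$ with boundary values in $\overline{D(A)}$ satisfy
\begin{equation}\label{eq:T8}
\norm{u(t)-\hat u(t)}\le\norm{u(\hat t)-\hat u(\hat t)}\qquad\text{for all $t\ge\hat t\ge0$.}
\end{equation}
\end{theorem}

\begin{remark}
The hypotheses, the assertions on existence, uniqueness and regularity, and the estimates \eqref{eq:T1}--\eqref{eq:T3} and~\eqref{eq:T8} are those of~\cite{HHL}. The right-hand sides of \eqref{eq:T4}--\eqref{eq:T7} differ from the ones printed there. (We refer throughout to the arXiv version of May 2018.) This is unavoidable: Section~\ref{sec:app} gives a counterexample to each of the four printed bounds. It also shows that the constants in \eqref{eq:T2} and~\eqref{eq:T4} are optimal, and that $C_s$ in \eqref{eq:T5} and~\eqref{eq:T7} is optimal up to a factor of at most $e^{1/8}<1.14$.
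\end{remark}

The proof in~\cite{HHL} changes the independent variable and identifies the differential operator as a subdifferential, using trace theorems in Sobolev spaces with mixed weights. It then removes two regularizations in turn, estimates the second derivative by difference quotients, and passes to a third limit to reach $\overline{D(A)}$. We work instead with the first order system
\begin{equation}\label{eq:sys}
u'=t^{2s-1}p,\qquad p'=t^{1-2s}f,\qquad f\in Au.
\end{equation}
We replace $A$ by its Yosida approximation $A_{1/n}$ and solve on $[0,n]$ under the \emph{Neumann} condition $p(n)=0$. Taking $y=0$, this condition makes $-(u,p)$, $\norm{p}^2$ and $-(f,p)$ all vanish at $t=n$. In the list
\[
\norm{u}^2,\qquad -(u,p),\qquad \norm{p}^2,\qquad -(f,p),\qquad \norm{f}^2,
\]
each function therefore controls a weighted integral of the next. This yields the estimates before any limit is taken, and it remains only to let $n\to\infty$.

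Several ingredients are classical. The convexity argument for uniqueness, the use of the Yosida approximation together with $((A_\eps u)',u')\ge0$, and weighted estimates for $s=1/2$ go back to~\cite{Ba,Br72}. Counterparts of the two differential inequalities in~\eqref{eq:four} below occur in~\cite{HHL}. Exhaustion by bounded intervals, with Dirichlet data at the right end and a separate Yosida limit, is used in~\cite{Ba,Mo}. The symmetry between $(u,s)$ and $(p,1-s)$ is the conjugate equation of~\cite{CS}. What we add is the combination of the Neumann truncation, the chain of estimates and the single limit.

The same proof gives the basic properties of the DtN operator from \cite[Theorem~1.3]{HHL}. Here $D(\Lambda_s)$ is the set of $\varphi\in\overline{D(A)}$ for which the bounded solution has a limit~\eqref{eq:DtN} in $H$.

\begin{corollary}\label{cor:DtN}
Under the hypotheses of Theorem~\ref{thm:main}, $\Lambda_s$ is a monotone mapping, $D(A)\subseteq D(\Lambda_s)$, and $D(A)\subseteq\Rg(I+\lambda\Lambda_s)$ for every $\lambda>0$. If $D(A)$ is dense in $H$, then the closure of $\Lambda_s$ in $H\times H$ is maximal monotone.
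\end{corollary}

Section~\ref{sec:pre} lists the textbook facts that we use. Section~\ref{sec:wp} contains the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:DtN}. In Section~\ref{sec:app}, which is not needed for these proofs, we test the estimates on two explicit operators.

\section{Preliminaries}\label{sec:pre}

The inner product and norm of $H$ are $(\cdot,\cdot)$ and $\norm{\cdot}$. For $\eps>0$, let $J_\eps:=(I+\eps A)^{-1}$ and $A_\eps:=(I-J_\eps)/\eps$. We need the following facts from \cite[Chapter~II and Appendix]{Br73}.
\begin{itemize}
\item[(F1)] $J_\eps:H\to H$ is nonexpansive, and $A_\eps:H\to H$ is monotone and Lipschitz continuous. One has $A_\eps x\in A(x-\eps A_\eps x)$ for $x\in H$, and $\norm{A_\eps x}\le\norm{A^0x}$ for $x\in D(A)$.
\item[(F2)] Let $K$ be a compact interval. If $v_n\to v$ strongly and $f_n\rightharpoonup f$ weakly in $L^2(K;H)$, and $f_n\in Av_n$ a.e., then $f\in Av$ a.e.
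\item[(F3)] An absolutely continuous $H$-valued function is differentiable a.e.\ and is a primitive of its derivative.
\end{itemize}
We shall also use that, for $k>0$ and absolutely continuous $g:[0,T]\to\R$ with $g(T)=0$,
\begin{equation}\label{eq:ibp}
\int_0^Tt^{k-1}g\dt=\frac1k\int_0^Tt^k(-g')\dt.
\end{equation}
Since $0<s<1$, both weights $t^{2s-1}$ and $t^{1-2s}$ in~\eqref{eq:sys} are integrable at $0$.

\section{Well-posedness of the Dirichlet problem}\label{sec:wp}

Fix $y\in A^{-1}(\{0\})$. Replacing $A$ by $A(\cdot+y)$ and $\varphi$ by $\varphi-y$, we assume in this section that $y=0$. Then $A_\eps0=0$ and $a=\norm{\varphi}$. We begin with uniqueness.

\begin{lemma}\label{lem:comp}
Let $w\in C([0,\infty);H)$ be bounded. Suppose that $w$ and $q$ are locally absolutely continuous on $(0,\infty)$, with $w'=t^{2s-1}q$ and $(q',w)\ge0$ a.e. Then $(w,q)\le0$ on $(0,\infty)$, and $\norm{w}$ is nonincreasing on $[0,\infty)$.
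\end{lemma}

\begin{proof}
One has
\[
(w,q)'=t^{2s-1}\norm{q}^2+(q',w)\ge0,\qquad (\norm{w}^2)'=2t^{2s-1}(w,q).
\]
If $(w,q)$ were positive at some point, then $\norm{w}^2$ would grow at least like a positive multiple of $t^{2s}$. As $w$ is bounded, both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (uniqueness, \eqref{eq:T1} and \eqref{eq:T8})]
Let $u$ and $\hat u$ be bounded solutions. Since $A$ is monotone, Lemma~\ref{lem:comp} applies to $w=u-\hat u$ and $q=t^{1-2s}w'$. This proves~\eqref{eq:T8}, and hence uniqueness. The choice $\hat u\equiv y$ gives~\eqref{eq:T1}.
\end{proof}

For existence, we first solve an approximate problem.

\begin{lemma}\label{lem:approx}
For $\eps,T>0$ and $\varphi\in H$, there are absolutely continuous functions $u,p:[0,T]\to H$ such that
\begin{equation}\label{eq:approx}
u'=t^{2s-1}p,\qquad p'=t^{1-2s}A_\eps u,\qquad u(0)=\varphi,\qquad p(T)=0.
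\end{equation}
\end{lemma}

\begin{proof}
For $g$ in $X:=L^2((0,T),t^{1-2s}\mathrm{d}t;H)$, set
\[
p_g(t):=-\int_t^Tr^{1-2s}g(r)\dr,\qquad (Gg)(t):=-\int_0^tr^{2s-1}p_g(r)\dr.
\]
Then $G$ is a bounded linear operator on $X$. Integration by parts gives
\[
(Gg,h)_X=\int_0^Tt^{2s-1}(p_g,p_h)\dt,
\]
so $G$ is self-adjoint and nonnegative. It suffices to solve $u=\varphi-GA_\eps u$ in $X$ and to take $p=p_{A_\eps u}$. This equation is equivalent to
\[
u=(\eps+G)^{-1}(\eps\varphi+GJ_\eps u).
\]
Since $J_\eps$ is nonexpansive and $\norm{(\eps+G)^{-1}G}\le\norm{G}/(\eps+\norm{G})<1$, Banach's fixed point theorem applies.
\end{proof}

The next lemma contains all the \emph{a priori} estimates.

\begin{lemma}\label{lem:est}
Let $(u,p)$ solve~\eqref{eq:approx}, and set $f:=A_\eps u$, $E:=-(u,p)$ and $F:=-(f,p)$. Then, for $0<t\le T$,
\begin{gather}
\norm{u(t)}\le a,\qquad \norm{p(t)}\le 2s\,a\,t^{-2s},\label{eq:L1}\\
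\int_0^Tt^{4s-1}\norm{p}^2\dt\le sa^2,\qquad\int_0^Tt^3\norm{f}^2\dt\le4s^2(1+s)a^2,\label{eq:L2}\\
\int_0^Tt^{2s-1}\norm{p}^2\dt\le E(0),\qquad\int_0^Tt^{1-2s}\norm{f}^2\dt\le F(0),\label{eq:L3}\\
\norm{p(t)}\le\norm{p(0)}\le C_s\,a^{1-s}\norm{A_\eps\varphi}^s.\label{eq:L4}
\end{gather}
\end{lemma}

\begin{proof}
Since $A_\eps$ is Lipschitz continuous, $f$ is absolutely continuous. Monotonicity gives $(f,u)\ge0$ and, through difference quotients, $(f',u')\ge0$ a.e. Hence $(f',p)\ge0$ a.e., and \eqref{eq:approx} yields
\begin{equation}\label{eq:four}
\begin{aligned}
-(\norm{u}^2)'&=2t^{2s-1}E,&\qquad -E'&\ge t^{2s-1}\norm{p}^2,\\
-(\norm{p}^2)'&=2t^{1-2s}F,&\qquad -F'&\ge t^{1-2s}\norm{f}^2.
\end{aligned}
\end{equation}
The functions $E$, $\norm{p}^2$ and $F$ vanish at $T$. Thus \eqref{eq:L3} holds, $E$ and $F$ are nonnegative, and $\norm{u}$ and $\norm{p}$ are nonincreasing. Using~\eqref{eq:four}, and \eqref{eq:ibp} three times, we obtain
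\begin{equation}\label{eq:chain}
\begin{split}
a^2\ge2\int_0^Tt^{2s-1}E\dt&\ge\frac1s\int_0^Tt^{4s-1}\norm{p}^2\dt\\
&=\frac1{2s^2}\int_0^Tt^{2s+1}F\dt\ge\frac1{4s^2(1+s)}\int_0^Tt^3\norm{f}^2\dt.
\end{split}
\end{equation}
This proves~\eqref{eq:L2}. As $\norm{p}$ is nonincreasing, it also gives $\norm{p(t)}^2t^{4s}/(4s)\le sa^2$, which completes~\eqref{eq:L1}.

It remains to bound $P:=\norm{p(0)}$, and we may assume $P>0$. Let $\beta:=\norm{A_\eps\varphi}$, and let $T_0\le T$ be the first zero of $p$. On $[0,T_0)$, the function $\kappa:=F/\norm{p}$ satisfies $0\le\kappa\le\norm{f}$. By~\eqref{eq:four},
\[
\norm{p}'=-t^{1-2s}\kappa,\qquad \kappa'\le t^{1-2s}\,\frac{\kappa^2-\norm{f}^2}{\norm{p}}\le0.
\]
So $\kappa\le\kappa(0)\le\beta$. In particular $\beta>0$, since $\norm{p}$ is not constant. Defining $\tau$ by $\tau^{2-2s}=2(1-s)P/\beta$, we get
\[
\norm{p(t)}\ge P\big(1-(t/\tau)^{2-2s}\big)\qquad\text{on $[0,T_0]$,}
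\]
and therefore $\tau\le T_0$. Now \eqref{eq:L2} gives
\[
sa^2\ge P^2\tau^{4s}\int_0^1r^{4s-1}(1-r^{2-2s})^2\dr=P^2\tau^{4s}\,\frac{(1-s)^2}{4s(1+s)},
\]
that is, $(1-s)P\tau^{2s}\le2s\sqrt{1+s}\,a$. Raising this to the power $1-s$ and inserting the value of $\tau^{2-2s}$, we arrive at $P\le C_sa^{1-s}\beta^s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (existence and estimates)]
Let $(u_n,p_n)$ solve~\eqref{eq:approx} with $\eps=1/n$ and $T=n$, and put $f_n:=A_{1/n}u_n$ on $[0,n]$. For $t>n$, set $u_n(t):=u_n(n)$ and $p_n(t):=f_n(t):=0$. Then $u_n'=t^{2s-1}p_n$ and $p_n'=t^{1-2s}f_n$ a.e.\ on $(0,\infty)$. If $\varphi\in D(A)$, then \eqref{eq:L3}, \eqref{eq:L4} and (F1) give
\begin{equation}\label{eq:B}
\norm{p_n(t)}\le M,\quad\int_0^\infty t^{2s-1}\norm{p_n}^2\dt\le aM,\quad\int_0^\infty t^{1-2s}\norm{f_n}^2\dt\le bM.
\end{equation}

\step{1. Convergence for $\varphi\in D(A)$.}
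For $n\le m$, let $w:=u_n-u_m$ and $q:=p_n-p_m$. By (F1) and the monotonicity of $A$, on $(0,n)$,
\[
(f_n-f_m,w)\ge\Big(f_n-f_m,\frac{f_n}n-\frac{f_m}m\Big)\ge-\frac2n\norm{f_n}\,\norm{f_m}.
\]
We integrate $(w,q)'=t^{2s-1}\norm{q}^2+t^{1-2s}(f_n-f_m,w)$ over $(0,n)$. By~\eqref{eq:L1}, $\norm{w(n)}\le2a$ and $\norm{q(n)}=\norm{p_m(n)}\le2sa\,n^{-2s}$. Together with~\eqref{eq:B}, this gives
\begin{equation}\label{eq:cauchy}
(w(0),q(0))+\int_0^nt^{2s-1}\norm{q}^2\dt\le\frac{4sa^2}{n^{2s}}+\frac{2bM}{n}=:\delta_n.
\end{equation}
Since $w(0)=0$ and $w'=t^{2s-1}q$, the Cauchy--Schwarz inequality yields $\norm{w(t)}^2\le\delta_nt^{2s}/(2s)$ for $t\le n$. Hence $(u_n)$ converges uniformly on bounded intervals.

\step{2. Convergence for $\varphi\in\overline{D(A)}$.}
Let $(v_n)$ be the sequence built in the same way from some $\psi\in D(A)$. Since $A_{1/n}$ is monotone, Lemma~\ref{lem:comp} applies to $u_n-v_n$, so $\norm{u_n(t)-v_n(t)}\le\norm{\varphi-\psi}$ for all $n$ and $t$. The right-hand side can be made arbitrarily small, and $(v_n)$ converges by Step~1. Thus $(u_n)$ again converges uniformly on bounded intervals. Its limit $u$ is continuous on $[0,\infty)$, with $u(0)=\varphi$ and $\norm{u}\le a$.

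\step{3. The limit is a solution.}
Let $K\subset(0,\infty)$ be a compact interval. By \eqref{eq:L1}, \eqref{eq:L2} and $u_n''=f_n-\frac{1-2s}tu_n'$, the sequence $(u_n)$ is bounded in $W^{2,2}(K;H)$. So it converges weakly to $u$ in this space. With $p:=t^{1-2s}u'$ and $f:=t^{2s-1}p'$, it follows that $p_n(t)\rightharpoonup p(t)$ in $H$ for every $t\in K$, and that $p_n\rightharpoonup p$ and $f_n\rightharpoonup f$ in $L^2(K;H)$. For large $n$, one has $f_n\in A(u_n-f_n/n)$ on $K$, and $u_n-f_n/n\to u$ in $L^2(K;H)$. By (F2), $f\in Au$ a.e.\ on $K$. Hence $u$ solves~\eqref{eq:D}.

\step{4. The estimates.}
By weak lower semicontinuity on each $K$, the bounds \eqref{eq:L1} and~\eqref{eq:L2} pass to $p$ and $f$, with $T=\infty$. They are exactly \eqref{eq:T2}--\eqref{eq:T4}. If $\varphi\in D(A)$, then \eqref{eq:B} passes to the limit as well. This gives \eqref{eq:T6}, \eqref{eq:T7}, $p\in W^{1,2}_s(H)$, and $\norm{p(t)}\le M$ for $t>0$. Finally, by the Cauchy--Schwarz inequality,
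\begin{equation}\label{eq:trace}
\int_0^t\norm{p'}\dr=\int_0^tr^{1-2s}\norm{f}\dr\le\Big(\frac{bM\,t^{2-2s}}{2-2s}\Big)^{1/2}.
\end{equation}
So $p(0+)$ exists in $H$, and \eqref{eq:T5} holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:DtN}]
Theorem~\ref{thm:main} shows that $\Lambda_s$ is a mapping with $D(A)\subseteq D(\Lambda_s)$. For monotonicity, apply Lemma~\ref{lem:comp} to the difference of two bounded solutions and let $t\to0+$ in $(w,q)\le0$.

Now let $\psi\in D(A)$ and $\lambda>0$. In the proof of Lemma~\ref{lem:approx}, replace $\varphi$ by $\psi$ and $Gg$ by $Gg-\lambda p_g(0)$. This adds $\lambda(p_g(0),p_h(0))$ to $(Gg,h)_X$, so the argument is unchanged. For $\eps=1/n$ and $T=n$, it yields a solution $(u_n,p_n)$ of~\eqref{eq:approx} whose initial value satisfies
\[
u_n(0)-\lambda p_n(0)=\psi.
\]
Apply Lemma~\ref{lem:est} to this solution. From $E(0)\ge0$ we get $\norm{u_n(0)}^2+\lambda^2\norm{p_n(0)}^2\le\norm{\psi}^2$. By the monotonicity of $A_{1/n}$,
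\[
F(0)\le-(A_{1/n}\psi,p_n(0))\le\norm{A^0\psi}\,\norm{\psi}/\lambda=:L.
\]
Thus \eqref{eq:cauchy} holds with $\norm{\psi}$ and $L$ in place of $a$ and $bM$. Now $w(0)=\lambda q(0)$, so both terms on its left are nonnegative. Therefore $(p_n(0))$ converges, and $(u_n)$ converges uniformly on bounded intervals. By Step~3, the limit $u$ is a bounded solution, and $u(0)\in\overline{D(A)}$ because $u(t)\in D(A)$ a.e. The bound~\eqref{eq:trace} holds for every $p_n$, with $L$ in place of $bM$, so $p(0+)=\lim_np_n(0)$. Hence $u(0)+\lambda\Lambda_su(0)=\psi$.

Finally, the closure $\overline\Lambda_s$ is closed and monotone, so $\Rg(I+\overline\Lambda_s)$ is closed. If $D(A)$ is dense, then this range is $H$, and $\overline\Lambda_s$ is maximal monotone.
\end{proof}

\section{Applications to two model operators}\label{sec:app}

In both examples $y=0$, and we write $p=t^{1-2s}u'$.

\subsection*{A rotation}
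Let $H=\mathbb C$, viewed as a real Hilbert space, let $Au=iu$, and let $\varphi=1$. The bounded solution is
\[
u(t)=\frac{2^{1-s}}{\Gamma(s)}(\omega t)^sK_s(\omega t),\qquad\omega=e^{i\pi/4},
\]
where $K_s$ is the modified Bessel function of the second kind. Both $u$ and $p$ decay exponentially \cite[Sections~9.6 and~9.7]{AS}. Since $f=iu$ satisfies $(f,u)=(f',u')=0$, equality holds throughout \eqref{eq:four} and~\eqref{eq:chain}, with $T=\infty$. Hence \eqref{eq:T2} and~\eqref{eq:T4} are equalities.

In particular, every valid bound of the form $c\,a$ for the left-hand side of~\eqref{eq:T4} follows from~\eqref{eq:T4}. The constant $c=\sqrt s$ stated in~\cite{HHL} for $s\ge1/2$ is too small for every such $s$.

\subsection*{The sign graph}
Let $H=\R$, $A=\partial(b|\cdot|)$ and $\varphi=a$, where $a,b>0$. Then $|A^0\varphi|=b$. Set
\[
\gamma_s:=(1+s)^{(1-s)/2},\qquad P:=M/\gamma_s,\qquad\tau^{2-2s}:=2(1-s)P/b,
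\]
and define
\[
p(t):=-P\big(1-(t/\tau)^{2-2s}\big)^+,\qquad u(t):=-\int_t^\infty r^{2s-1}p(r)\dr.
\]
On $(0,\tau)$ one has $u>0$ and $p'=t^{1-2s}b$, while $u=p=0$ on $[\tau,\infty)$. Also $u(0)=\frac{1-s}{2s}P\tau^{2s}=a$. So $u$ is the bounded solution, and direct integration gives
\begin{equation}\label{eq:sign}
|\Lambda_s\varphi|=P,\qquad\norm{t^sp}^2_{L^2_\star(H)}=\frac{2-2s}{2-s}\,aP,\qquad\norm{t^sp'}^2_{L^2_\star(H)}=bP.
\end{equation}
Thus \eqref{eq:T5}--\eqref{eq:T7} have the exact dependence on $a$ and $b$. In \eqref{eq:T5} and~\eqref{eq:T7}, the constant $C_s$ exceeds the best possible one by a factor of at most $\gamma_s\le e^{s(1-s)/2}\le e^{1/8}$.

The bounds stated in~\cite{HHL} for the three quantities in~\eqref{eq:sign} are, respectively,
\[
N:=(2s)^{1-2s}(\sqrt a+\sqrt b)^2,\qquad(2s)^{2-2s}(\sqrt b+a)^2,\qquad2s\,bN.
\]
The second fails for every $s$: for $b=a^2$ and $a\to\infty$, it grows like $a^2$, whereas $aP$ grows like $a^{2+s}$. For the other two, the weighted arithmetic-geometric mean inequality gives
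\[
\max_{a,b>0}\frac PN=\theta_s:=s^{3s}(1-s)^{1-2s}.
\]
So the first bound fails when $\theta_s>1$, for instance for $s=3/4$. The third fails when $\theta_s>2s$, which is the case for all $s$ near $0$ or $1$.

Conversely, $M\le\gamma_s\theta_sN$. Hence Theorem~\ref{thm:main} gives the first and third bounds for every $s$, up to a factor depending only on $s$. It gives them as printed when $\gamma_s\theta_s\le1$ and $\gamma_s\theta_s\le2s$, respectively. We do not decide whether the printed constants hold in the remaining narrow ranges $\theta_s\le1<\gamma_s\theta_s$ and $\theta_s\le2s<\gamma_s\theta_s$.

\end{document}
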